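# Monotone dependence on the cosmological constant of the continuum response of de Sitter black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the pole–remainder decomposition of the continuum level density (CLD) of a Schwarzschild–de Sitter black hole depends on the cosmological constant. The results cover scalar, electromagnetic and gravitational perturbations with sufficiently large angular momentum $l$, uniformly on the whole range $0\le\Lambda<1/(9M^2)$. We obtain an explicit formula for the CLD, in units of the photon-sphere frequency, with error $O((1-9\Lambda M^2)\,l^{-2}\log l)$. In these units the selected quasinormal-mode terms are independent of $\Lambda$ to leading order. The remainder equals its Nariai value plus an explicit function that is independent of the spin and of the number of selected poles. We prove that the remainder decreases strictly with $\Lambda$ on any fixed band above half the resonance frequency. At the resonance it is positive for every $\Lambda$, and its total drop between the Schwarzschild and Nariai limits tends to $0.409$, compared with the height $2$ of the fundamental pole term.

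## 1 Introduction

Quasinormal modes (QNMs) are poles of the scattering amplitudes of a black hole, and one may ask how much of the real-frequency response a few of them account for. On the Schwarzschild–de Sitter (dS) background, perturbations of spin $s=0,1,2$ obey

$$
\Big[-\frac{d^2}{dr_*^2}+V\Big]\Psi=\omega^2\Psi,\qquad \frac{dr}{dr_*}=f=1-\frac{2M}{r}-\frac{\Lambda r^2}{3},
\tag{1}
$$

$$
V=f\Big[\frac{l(l+1)}{r^2}+\frac{2(1-s^2)M}{r^3}-\frac{(s-1)(s-2)\Lambda}{3}\Big].
$$

Ogawa, Morikawa and Hirose [1], building on Ref. [2], studied this question through the continuum level density (CLD) of the complex scaling method [3]. They split the CLD into selected QNM terms and a remainder. For $l=2,3$ they found numerically that, as $\Lambda$ grows, the remainder becomes important and opposes the pole terms in sign. Their amplitudes depended on the basis, so they left the size of the effect undetermined.

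Several neighbouring results are known.

- Pole clusters near exceptional points are treated in Ref. [4], and the relation between the density of states and the full set of modes in Ref. [5].
- At fixed $\Lambda$, the large-$l$ QNMs are described rigorously by Sá Barreto and Zworski [6] and by Hitrik and Zworski [7]. Dolan and Ottewill [8] give explicit expansions.
- The parabolic-cylinder approximation at a barrier top is classical [9–11] and has been applied to the photon sphere, for example in Ref. [12]. For a fixed analytic barrier, Ramond [13] and Fujiié and Ramond [14] obtained the scattering matrix and the logarithmic peak of the time delay. These are the closest rigorous results. The geometric-optics counterpart is the strong-deflection time delay [15].
- At fixed $l$, the Nariai limit $9\Lambda M^2\to1$ is a Pöschl–Teller problem [16], with no first-order correction to the frequencies [17].

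These results do not control the remainder as a function of $\Lambda$. That requires estimates which can be differentiated in $\Lambda$ and which survive as $\Lambda\to0$, where the exponential tail of $V$ becomes a power law. We prove such estimates and deduce an explicit monotone law for the remainder. To our knowledge, both the law and the uniform estimates are new.

The argument has three parts. We show that the rescaled potential is a Lipschitz function of $\sqrt\Lambda$ in a space of holomorphic functions. We then derive the barrier-top asymptotics for all complex potentials near this family. Cauchy's inequality finally converts the error bounds into bounds on their derivatives in $\Lambda$.

Section 2 fixes the notation, Sec. 3 gives the results, and Sec. 4 compares them with Ref. [1]. Section 5 concludes. The appendices prove the uniform estimates.

## 2 Setup

### 2.1 Scaled spectral problem

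Define

$$
\kappa=3M\sqrt\Lambda,\qquad a=\sqrt{1-\kappa^2},\qquad \Omega=\frac{a}{3\sqrt3M},\qquad \varepsilon=\frac{2a}{3\sqrt3}.
$$

Here $\Omega$ is the orbital frequency of the photon sphere. Schwarzschild corresponds to $a=1$ and the Nariai limit to $a=0$. We choose $r_*=0$ at $r=3M$ and put

$$
y=\Omega r_*,\qquad k=\frac\omega\Omega,\qquad u=\frac{3M}{r}=1-\frac{az}{\sqrt3}.
$$

Then $f/r^2=\Omega^2w$, where

$$
w=1-z^2+\varepsilon z^3,\qquad \frac{dz}{dy}=w,\qquad z(0)=0.
\tag{2}
$$

Equation (1) becomes $H\Psi=k^2\Psi$, with

$$
H=-\partial_y^2+L^2w+U,\qquad L^2=l(l+1)-\tfrac14-2\delta_{s2},\qquad U=(\tfrac14+m_s)w,
\tag{3}
$$

$$
m_0=\tfrac23(u-\kappa^2u^{-2}),\qquad m_1=0,\qquad m_2=2(1-u).
$$

These formulas also make sense for $a\le0$, and $a\mapsto-a$ amounts to $y\mapsto-y$.

Write $w=1-q^2$ with $q=z\sqrt{1-\varepsilon z}$. The relation $(1-u)^2(1+2u)=a^2q^2$ is solved by $u=\frac12+\cos(\frac\pi3+\frac{2\alpha}3)$, where $\sin\alpha=aq$. Hence

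$$
dy=\frac{2\sin(\frac\pi3+\frac{2\alpha}3)}{\sqrt3\cos\alpha}\,\frac{dq}{1-q^2}.
\tag{4}
$$

The part of the first factor that is even in $q$ is $g(aq)$, where

$$
g(\xi)=\frac{\cos(\frac23\arcsin\xi)}{\sqrt{1-\xi^2}}={}_2F_1(\tfrac16,\tfrac56;\tfrac12;\xi^2)=1+\tfrac5{18}\xi^2+\cdots .
\tag{5}
$$

All coefficients of this series are positive, and $g>0$ on the imaginary axis.

### 2.2 Continuum level density

Let $\Psi_\pm\sim e^{\pm iky}$ as $y\to\pm\infty$. The Jost function

$$
J(k)=\frac{\Psi_-\Psi_+'-\Psi_-'\Psi_+}{2ik}
$$

is the inverse transmission amplitude. For an integrable, possibly complex, potential and $\operatorname{Im}k>0$, the Jost–Pais formula [18,19] states that $J=\det[(H-k^2)(H_0-k^2)^{-1}]$, where $H_0=-\partial_y^2$.

The logarithmic derivative of this determinant is the reference-subtracted resolvent trace that defines the CLD. The CLD per unit frequency, $\Delta(\omega)$, therefore satisfies

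$$
\mathcal D(k;a):=\pi\Omega\,\Delta(\Omega k)=\operatorname{Re}\,[\,i\partial_k\log J(k)\,].
\tag{6}
$$

Complex scaling restricts the equation to the line $y\in e^{i\theta}\mathbb R$ and continues $J$ to $\operatorname{Im}(ke^{i\theta})>0$. The zeros $k_n=\omega_n/\Omega$ are the QNMs. For $N\ge1$ selected poles we set

$$
\mathcal P_N=-\sum_{n=0}^{N-1}\operatorname{Im}\frac{2k}{k^2-k_n^2},\qquad \mathcal R_N=\mathcal D-\mathcal P_N.
\tag{7}
$$

These are the pole sum and the remainder of Ref. [1], multiplied by $\pi\Omega$. That paper takes $N=1$ for $l=2$ and $N=2$ for $l=3$.

### 2.3 Nariai limit

At $a=0$ the potential is $(L^2+\frac14)\operatorname{sech}^2y$, for which

$$
J=\frac{\Gamma(1-ik)\Gamma(-ik)}{\Gamma(\frac12+iL-ik)\Gamma(\frac12-iL-ik)},\qquad k_n=L-i(n+\tfrac12).
$$

With $\psi=\Gamma'/\Gamma$, this gives

$$
\mathcal D(k;0)=\operatorname{Re}\big[2\psi(1+ik)-\psi(\tfrac12+i(k+L))-\psi(\tfrac12+i(k-L))\big],
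\tag{8}
$$

$$
\begin{aligned}
\mathcal R_N(k;0)={}&\operatorname{Re}\big[2\psi(1+ik)-\psi(\tfrac12+i(k+L))-\psi(N+\tfrac12+i(k-L))\big]\\
&+\sum_{n=0}^{N-1}\frac{n+\frac12}{(k+L)^2+(n+\frac12)^2}.
\end{aligned}
\tag{9}
$$

## 3 QNM and CLD from Schwarzschild to Nariai

Fix $N$ and a compact interval $I\subset(0,\infty)$ containing $[\frac12,2]$. Put

$$
x=k/L,\qquad \beta=1-x^2.
$$

The statements of Secs. 3.1–3.3 hold for $s=0,1,2$, for $x\in I$, for $0\le a\le1$, and for $l\ge l_0$. The threshold $l_0$ and all constants $K$ depend only on $N$ and $I$. Variations of $\Lambda$ are taken at fixed $k$.

We write $O_*(\varrho)$ for a function of $\kappa\in[0,1]$ that vanishes at $\kappa=1$ and has Lipschitz constant at most $K\varrho$. In particular, such a function is bounded by $K\varrho\,(1-9\Lambda M^2)$.

### 3.1 QNM poles

**Proposition 1.** *The disc $|k-L|<N$ contains exactly $N$ QNMs. They are simple, and*

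$$
k_n=L-i(n+\tfrac12)+\frac{a^2}{L}\Big[c_s-\frac5{36}(n+\tfrac12)^2\Big]+O_*(L^{-2}),\qquad c_s=\frac{\delta_{s0}}3-\frac7{432}.
\tag{10}
$$

The proof is in Appendix C. At $a=1$, re-expansion in $l+\frac12$ reproduces Eqs. (17)–(19) of Ref. [8]. What we need beyond the known expansion is the uniform Lipschitz bound on the error.

### 3.2 Continuum level density

Introduce the kernel

$$
\mathcal K_x(q)=\frac{x\,(q^2-\beta)_+^{-1/2}-1}{1-q^2},
$$

where $t_+^{-1/2}=0$ for $t\le0$. By Eq. (4), the classical time delay for $x\ne1$ is

$$
\tau_a(x)=\frac d{dx}\int_{\mathbb R}\big[(x^2-w)_+^{1/2}-x\big]dy=2\int_0^1\mathcal K_x(q)\,g(aq)\,dq .
\tag{11}
$$

At $a=0$ the integral is elementary: $\tau_0(x)=\log(x^2/|\beta|)$. The difference

$$
C(a,x)=\tau_a(x)-\tau_0(x)=2\int_0^1\mathcal K_x(q)\,[g(aq)-1]\,dq
\tag{12}
$$

is continuous through $x=1$. We also need the barrier action

$$
\nu=(k-L)\,\frac{2(1+x)}{\pi}\int_0^1\frac{\sqrt{1-t^2}\;g(a\sqrt\beta\,t)}{1-\beta t^2}\,dt
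\tag{13}
$$

and, with $\nu'=\partial_k\nu$, the barrier-top term

$$
Z(k;a)=\nu'\big[\log|\nu|-\operatorname{Re}\psi(\tfrac12+i\tilde\nu)\big],\qquad \tilde\nu=\nu-\frac{c_sa^2}{L}.
\tag{14}
$$

**Theorem 2.** *The CLD is*

$$
\mathcal D(k;a)=\mathcal D(k;0)+C(a,x)+Z(k;a)-Z(k;0)+O_*(L^{-2}\log L),
\tag{15}
$$

*where $Z(k;a)-Z(k;0)$ is extended continuously to $k=L$.*

The proof is in Appendix C. We record an elementary estimate that is used there and below. For any fixed $\delta>0$,

$$
Z(k;a)-Z(k;0)=
\begin{cases}
O_*(L^{-1}), & x\in I,\\
O_*(L^{-2}), & |x-1|\ge\delta\ \text{ or }\ x=1.
\end{cases}
\tag{16}
$$

To prove it, note that $\nu/(k-L)$ and $\nu'$ are smooth in $(x,a^2)\in I\times[0,1]$ and equal $1$ at $x=1$, and that $\nu/(k-L)>0$. Thus

$$
\partial_{a^2}\nu'=O(|\nu|/L),\qquad \partial_{a^2}\nu=O(\nu^2/L).
$$

Let $p(\nu)=\operatorname{Re}\psi(\frac12+i\nu)$ and $F=\log|\nu|-p$. Stirling's series gives

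$$
|\nu F|+|\nu^2F'|+|p'|\le\frac K{1+|\nu|},\qquad |p''|\le\frac{K}{1+\nu^2}.
$$

Differentiating $Z=\nu'[F(\nu)+p(\nu)-p(\tilde\nu)]$ then yields $|\partial_{a^2}Z|\le K/[L(1+|\nu|)]$. This proves Eq. (16) for $x\neq1$. At $x=1$ the difference equals $p(0)-p(c_sa^2/L)$, which is $O_*(L^{-2})$ because $p$ is even.

### 3.3 Pole–remainder reorganization

The following theorem is our main result.

**Theorem 3.**

*(i) The pole sum and the remainder satisfy*

$$
\mathcal P_N(k;a)=\mathcal P_N(k;0)+O_*(L^{-1}),\qquad
\mathcal R_N(k;a)=\mathcal R_N(k;0)+C(a,x)+O_*(L^{-1}).
\tag{17}
$$

*At $k=L$ the two errors improve to $O_*(L^{-2})$ and $O_*(L^{-2}\log L)$, respectively.*

*(ii) For $x\ge\frac12$, the remainder $\mathcal R_N$ is strictly decreasing in $\Lambda$ on the whole range $0\le\Lambda<1/(9M^2)$. More precisely, $\partial_\kappa\mathcal R_N\le-1/K$ for $0<\kappa<1$.*

*(iii) For $x\ge\frac34$, the remainder is positive for every $\Lambda$.*

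*(iv) At the resonance centre,*

$$
\mathcal R_N(L;a)=\log\frac L2-\psi(N+\tfrac12)+2\int_0^1\frac{g(aq)-1}{q(1+q)}\,dq+O(L^{-2}\log L),
\tag{18}
$$

*and the ratio $\mathcal R_N/\mathcal P_N$ is strictly decreasing in $\Lambda$. The integral term is $C(a,1)$. It falls from*

$$
C(1,1)=\log432-3\log(2+\sqrt3)-2+\sqrt3-\frac4{\sqrt3}\log\Big(1+\frac{\sqrt3}2\Big)\approx0.409
\tag{19}
$$

*at $\Lambda=0$ to zero in the Nariai limit.*

*Proof.* (i) Write $k_n=\sigma_n-i\gamma_n$. The $n$th pole term is

$$
\frac{\gamma_n}{(k-\sigma_n)^2+\gamma_n^2}-\frac{\gamma_n}{(k+\sigma_n)^2+\gamma_n^2}.
$$

By Proposition 1, $\sigma_n-L=O_*(L^{-1})$ and $\gamma_n-n-\frac12=O_*(L^{-2})$. This gives the claims for $\mathcal P_N$, since at $k=L$ the shift $\sigma_n-L$ enters the first fraction quadratically. The claims for $\mathcal R_N$ follow from Eqs. (15) and (16).

(ii) Since $\partial_\kappa=-(\kappa/a)\partial_a$, part (i) reduces the claim to

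$$
\partial_aC(a,x)\ge\frac{a}{K\kappa}.
\tag{20}
$$

Let $q_0=\sqrt{\max(\beta,0)}\le\sqrt3/2$. The kernel $\mathcal K_x$ is negative for $q<q_0$. For $q>q_0$ it equals $1/[v(x+v)]$ with $v=\sqrt{q^2-\beta}\le x$, so it is at least $1/(2x^2)$.

Consider the moment $I_1(x)=2\int_0^1\mathcal K_xq^2\,dq$. For $x\ge1$ it is at least $1/(3x^2)$. For $x\le1$, direct integration gives

$$
I_1(x)=2+2\log x-(1+x)\log(1+x)-(1-x)\log(1-x).
$$

This function is concave, with $I_1(\frac12)=2-\frac32\log3>0$ and $I_1(1)=2-2\log2>0$. Hence $I_1\ge1/K$ for all $x\ge\frac12$ in $I$.

By Eq. (5), the function $G(q)=g'(aq)/q$ is increasing, with $G(0)=5a/9$. We have

$$
\partial_aC=G(q_0)\,I_1(x)+2\int_0^1\mathcal K_x(q)\,q^2\,[G(q)-G(q_0)]\,dq .
$$

The first term is at least $a/K$, and the integrand of the second is nonnegative everywhere. This proves Eq. (20) when $a$ stays away from $1$. For $a$ near $1$, the interval $0.9\le q\le1$ alone contributes at least $g(a)/K-K$. Since $g(a)\ge1/(2\kappa)$, Eq. (20) follows there too.

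(iii) By (ii) it suffices to take $a=0$. Stirling's series in Eq. (9) gives

$$
\mathcal R_N(k;0)=\log\frac{k^2}{k+L}-\operatorname{Re}\psi(N+\tfrac12+i(k-L))+O(L^{-2}).
\tag{21}
$$

For $|k-L|\le\sqrt L$ this is at least $\frac12\log L-K$. Otherwise it equals $\tau_0(x)+O(L^{-1})$, and $\tau_0\ge1/K$ for $x\ge\frac34$ in $I$.

(iv) Equation (18) follows from (i) and Eq. (21). At $k=L$ the pole sum lies between $1$ and $K$, while $\mathcal R_N=O(\log L)$ and $\partial_\kappa\mathcal P_N=O(L^{-2})$. Part (ii) therefore shows that the ratio decreases.

For Eq. (19), substitute $q=\sin\alpha$ and use the integrals

$$
\int_{\alpha_0}^{\pi/2}\frac{\cos(2\alpha/3)}{\sin\alpha}\,d\alpha=\log\frac{6\sqrt3}{\alpha_0}-\frac32\log(2+\sqrt3)+o(1)\qquad(\alpha_0\to0),
$$

$$
\int_0^{\pi/2}\frac{\cos(2\alpha/3)}{1+\sin\alpha}\,d\alpha=1-\frac{\sqrt3}2+\frac2{\sqrt3}\log\Big(1+\frac{\sqrt3}2\Big).
$$

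They follow from partial fractions in $\cos(\alpha/3)$ and $\sin(\alpha/3)$, respectively. ∎

### 3.4 Low multipoles and scope of the results

We have not computed $l_0$, so monotonicity at $l=2,3$ is not proved. The limit $\omega\to0$ is also outside the theorems.

The Nariai end can nevertheless be evaluated for every $l$. For small $a$, the Frobenius expansions at the two horizons make $J$ locally holomorphic in $(k,a)$ for $\operatorname{Re}k>0$, and $J$ is even in $a$. At fixed $l$ and $k$, the CLD and the remainder thus differ from Eqs. (8) and (9) by $O(a^2)$. For the six sectors of Ref. [1], these closed forms take the following values at $k=L$.

| $s$ | $l$ | $N$ | $\mathcal D$ | $\mathcal P_N$ | $\mathcal R_N$ |
|---|---|---|---|---|---|
| 0, 1 | 2 | 1 | 2.18 | 1.98 | $+0.20$ |
| 2 | 2 | 1 | 1.98 | 1.97 | $+0.01$ |
| 0, 1 | 3 | 2 | 2.52 | 2.63 | $-0.11$ |
| 2 | 3 | 2 | 2.43 | 2.62 | $-0.19$ |

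## 4 Discussion

### 4.1 What changes with the cosmological constant?

Theorem 3 separates two effects that are superposed in a plot of $\Delta(\omega)$. The first is a rescaling. As $\Lambda$ grows, frequencies shrink like $\Omega$ and amplitudes grow like $1/\Omega$. This sharpens the spectral feature, but it acts equally on the poles and the remainder.

The second effect is the redistribution itself. To leading order it lies entirely in the remainder and equals $C(a,x)$, the change in the classical time delay. Its sign comes from the positive coefficients in Eq. (5).

### 4.2 Sign of the remainder

Reference [1] reports a trend towards an oppositely signed remainder. Theorem 3(ii) establishes a trend in this direction at large $l$: within $x\ge\frac12$, the set on which the remainder is negative can only grow with $\Lambda$.

The trend is limited, because the remainder never drops below its Nariai value. As $l\to\infty$ at fixed $x\ne1$, that value tends to $\tau_0(x)$, which is negative only for $x<1/\sqrt2$. At large $l$ the pole–remainder cancellation is therefore confined to the low-frequency flank. At the resonance centre the remainder adds to the poles, and its relative weight is largest for Schwarzschild.

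The table shows that there is no large cancellation at the centre for $l=2,3$ either, once $\Lambda$ is close enough to the Nariai value. In all six sectors the limiting remainder is smaller in magnitude than a tenth of the total.

## 5 Conclusion

We have replaced the qualitative description of the pole–remainder reorganization in Ref. [1] by an explicit law, valid at large $l$ for all three spins and every subextremal $\Lambda\ge0$. Above half the resonance frequency, the scaled remainder decreases strictly from its Schwarzschild value to its Nariai value. Equations (8), (15) and (18) supply amplitudes against which finite-basis calculations can be tested. Whether the monotonicity extends to the lowest multipoles remains open.

## Appendix A. Dependence of the potential on $\Lambda$

Let $\mathcal V_\rho=\{|y|<\rho\}\cup\{|\arg(\pm y)|<\rho\}$. Let $\mathcal B_\rho$ be the Banach space of holomorphic functions on $\mathcal V_\rho$ with norm

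$$
\|v\|=\sup|v|+\int_0^\infty\sup_{|y|\ge r}|v(y)|\,dr .
$$

By Cauchy's inequality, differentiation maps $\mathcal B_\rho$ boundedly into $\mathcal B_{\rho'}$ for $\rho'<\rho$. We write $(w_a,U_a)$ for the functions in Eqs. (2) and (3).

**Lemma A.1.** *For small $\rho$ and $-\frac12\le a\le1$, the functions $w_a,U_a$ are holomorphic on $\mathcal V_\rho$ and bounded by $K(1+|y|)^{-2}$. The curve $a\mapsto(w_a,U_a)\in\mathcal B_\rho^2$ is continuous. It is real-analytic for $a<1$, and its derivative has norm at most $K/\kappa$.*

*Proof.* Near any bounded real $y$-interval, Eq. (2) and $u>0$ give holomorphy in $(y,a)$. Suppose $z$ approaches a simple zero $z_h$ of $w$, with $\lambda=\partial_zw(z_h)$. Then $z-z_h$ is a holomorphic function of $(e^{\lambda y},a)$ that vanishes with $e^{\lambda y}$. This gives holomorphy and exponential decay in a sector, locally uniformly in $a$. Only the end $y\to+\infty$ with $a$ near $1$ remains.

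There we factorize

$$
a^2w=3u^2-2u^3-\kappa^2=2(u_b-u)\big[(u-u_m)^2-d^2\big].
$$

The quantities $u_b=\frac32+O(\kappa^2)$, $u_m=O(\kappa^2)$ and $d^2=\kappa^2/3+O(\kappa^4)$ are holomorphic in $\kappa^2$. We use $d$ as the parameter and allow it to be small and complex, with $|\arg d|\le\pi/12$. The substitution $u=u_m+d\coth(Yd)$ gives

$$
w=\frac{2(u_b-u)}{a^2}\,\frac{d^2}{\sinh^2(Yd)},\qquad \partial_yY=\frac{2(u_b-u)}{\sqrt3\,a}.
$$

For $|\arg Y|\le\pi/6$ we have $|d\coth(Yd)|\asymp|d|+|Y|^{-1}$, and

$$
\Big|d\coth(Yd)-\frac1Y\Big|\le K|d|,\qquad \Big|\frac{d^2}{\sinh^2(Yd)}-\frac1{Y^2}\Big|\le K\min(|d|^2,|Y|^{-2}).
$$

Start at a large fixed real $y_0$, where $Y$ is large, nearly real and holomorphic in $d^2$. As long as $Y$ is large and $|\arg Y|\le\pi/6$, the derivative $\partial_yY$ is within $1/10$ of $\sqrt3$. The solution therefore continues to $|\arg(y-y_0)|\le\pi/12$, with $|Y|\asymp|y|$ and $|\arg Y|<\pi/6$.

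Use a superscript $0$ for values at $d=0$. Along rays,

$$
|\partial_y(Y-Y^0)|\le K|d|+K|y|^{-2}|Y-Y^0|,
$$

so Gronwall's inequality gives $|Y-Y^0|\le K|d||y|$. Consequently $|u-u^0|\le K|d|$. Using also $|u|\ge(|d|+|y|^{-1})/K$, we obtain

$$
|w-w^0|+|\kappa^2w/u^2|\le K|d||y|^{-2}+K\min(|d|^2,|y|^{-2}).
$$

The pair $(w,U)$ is thus holomorphic in $d$ and differs from its value at $d=0$ by $O(|d|)$ in $\mathcal B_\rho^2$. For real $d>0$, Cauchy's inequality on a disc of radius $d\sin(\pi/12)$ bounds the $d$-derivative by $K$. Finally, $|\partial d/\partial a|\le K/\kappa$. ∎

Call a complex pair $(w,U)$ *admissible* if $w=1-y^2+O(y^3)$ and the pair lies within distance $\eta$ of some $(w_a,U_a)$. The small radius $\eta$ will be independent of $L$. All estimates in Appendices B and C are uniform over admissible pairs.

**Lemma A.2.** *Let $e(a)$ be even near $a=0$. Suppose that, on each of these $\eta$-balls, there is a holomorphic function bounded by $\varrho$ whose real part along the curve is $e(a)$. Then $e(a)-e(0)=O_*(\varrho)$.*

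*Proof.* Cauchy's inequality and Lemma A.1 give $|e'|\le K\varrho/\kappa$, and $|e''|\le K\varrho$ near $a=0$. Since $e'(0)=0$, we get $|e'(a)|\le K\varrho\,a/\kappa$ on $[0,1)$. This is the bound $|\partial_\kappa e|\le K\varrho$, and $e$ is continuous at $a=1$. ∎

## Appendix B. Stability of the complex-scaled Jost function

We work on the line $y=te^{i\theta}$, $t\in\mathbb R$. Let $J_B$ be the Jost function of $H+B$, where $\|B\|_{L^1}=O(\sqrt L)$. The ellipticity used below is the standard mechanism for barrier-top resonances [20,7].

**Lemma B.1.** *For small $\theta>0$ there are $\eta,\eta_1>0$ such that the following holds for large $L$.*

*(a) If $\operatorname{dist}(k,LI)\le\eta_1$, then $J\neq0$ and $|J_B/J-1|\le KL^{-1/2}\|B\|_{L^1}$.*

*(b) There is a potential $W$, independent of $k$, with $\|W\|_{L^1}=O(\sqrt L)$, such that for $|k-L|\le N+2$,*

$$
J_W\ne0,\qquad |J|\le K|J_W|,\qquad |J_B-J|\le KL^{-1/2}\|B\|_{L^1}|J_W|.
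$$

*Proof.* Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ for $|t|\le t_0$ and to $1$ for $|t|\ge2t_0$. Put $\mu=ie^{i\theta\chi}$. For $x\in I$,

$$
\operatorname{Re}[\mu(w_a-x^2)]=-\cos(\theta\chi)\operatorname{Im}w_a+\sin(\theta\chi)\,(x^2-\operatorname{Re}w_a).
$$

Lemma A.1 gives $|w_a|\le Kt^{-2}$ and $|\operatorname{Im}w_a|\le K\theta t^{-2}$, with $K$ independent of $\theta$. For large $t_0$, the second term is therefore nonnegative everywhere and dominates the first for $|t|\ge2t_0$.

For $|t|\le2t_0$ we have $\operatorname{Im}w_a(te^{i\theta})=\theta\,t\,w_a'(t)+O(\theta^2t^2)$ and $-t\,w_a'(t)\ge t^2/K$. Fixing $\theta$ small gives

$$
\operatorname{Re}[\mu(w-x^2)]\ge K^{-1}\min(t^2,1).
\tag{B1}
$$

This persists for admissible $w$, because $|w-w_a|\le K\eta\min(|t|^3,1)$.

Let $P=-e^{-2i\theta}\partial_t^2+L^2w+U-k^2$ and $A=-\partial_t^2+L$. We have $\operatorname{Re}(\mu e^{-2i\theta})\ge\sin\theta$. Expanding $\|\phi'+L\tanh t\,\phi\|^2\ge0$ gives

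$$
L\|\phi\|^2\le\|\phi'\|^2+2L^2\|\min(|t|,1)\phi\|^2 .
$$

The terms in $\langle\mu P\phi,\phi\rangle$ that contain $U$ or $\mu'$ are $O(L^{-1/2})\langle A\phi,\phi\rangle$. Moving $k$ by at most $\eta_1$ costs $O(\eta_1L)\|\phi\|^2$. In case (a), Eq. (B1) therefore yields

$$
\operatorname{Re}\langle\mu P\phi,\phi\rangle\ge K^{-1}\langle A\phi,\phi\rangle .
\tag{B2}
$$

By the Lax–Milgram theorem, $P$ is invertible and $\|A^{1/2}P^{-1}A^{1/2}\|\le K$.

The kernel of $A^{-1}$ has diagonal $1/(2\sqrt L)$, so the trace norm of $A^{-1/2}BA^{-1/2}$ is at most $\|B\|_{L^1}/(2\sqrt L)$. The Jost–Pais formula at momentum $ke^{i\theta}$ gives $J_B/J=\det(1+BP^{-1})$. Part (a) now follows from the standard trace-norm bound [18]

$$
|\det(1+X)-\det(1+X')|\le\|X-X'\|_1\,e^{1+\|X\|_1+\|X'\|_1}.
$$

For (b), let $W=-iK_1L$ on $|t|\le K_2/\sqrt L$ and $W=0$ elsewhere. Use Eq. (B1) at $x=1$. On the support of $W$ we have $\operatorname{Re}(\mu W)=K_1L$, and outside it $L^2\min(t^2,1)\ge K_2^2L$. For large $K_1,K_2$ these terms absorb $k^2-L^2=O(L)$, so Eq. (B2) holds for $P+W$. Now apply the determinant bound to

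$$
J/J_W=\det\big(1-W(P+W)^{-1}\big),\qquad J_B/J_W=\det\big(1+(B-W)(P+W)^{-1}\big).
$$

This proves (b). ∎

## Appendix C. Comparison equation and proofs of Proposition 1 and Theorem 2

### C.1 Normal form at the barrier top

We use the Miller–Good transformation [9,11], with holomorphic dependence on the potential. The symbol $\{\zeta,y\}$ denotes the Schwarzian derivative.

**Lemma C.1.** *Let $\rho$ be small, and let $Q=X-v$ with $X$ constant and $|X-1|+\|v-w_a\|$ small. There are $b\in\mathbb C$ and a function $\zeta$, holomorphic on $\mathcal V_{\rho/4}$, such that*

$$
\zeta'^2(\zeta^2+b)=Q,\qquad \zeta'\ne0,\qquad \{\zeta,y\}\in\mathcal B_{\rho/4},
\tag{C1}
$$

*and $\zeta\sim\pm(\pm2\sqrt X\,y)^{1/2}$ at the two ends. The objects $b$, $\zeta$ and $\{\zeta,y\}$ depend holomorphically on $Q$, with bounds uniform in $a$. If $Q$ is real on the real axis, so are $b$ and $\zeta$.*

*Proof.* For $Q=1-w_a=q^2$, take $b=0$ and $\zeta_*=(2\int_0^yq)^{1/2}=y+O(y^2)$. For small $\rho$ we have $|\arg(\pm q)|\le\pi/8$ and $|q|\asymp\min(|y|,1)$ in the two sectors. Thus $\zeta_*$ is holomorphic and $|\zeta_*|^2\asymp\min(|y|^2,|y|)$.

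Near $y=0$, use $\xi=\zeta_*$ as the coordinate. The equation becomes $\zeta_\xi^2(\zeta^2+b)=Q\,y_\xi^2$. The linearization of its left side at $(\zeta,b)=(\xi,0)$ is

$$
\Big(\sum_{j\ge0}\phi_j\xi^j,\ \dot b\Big)\longmapsto \dot b+\sum_{j\ge0}2(j+1)\phi_j\,\xi^{j+1}.
$$

Give $\phi$ the norm $\sum(j+1)|\phi_j|(\rho/2)^j$, and give a series $\sum t_j\xi^j$ in the target the norm $\sum|t_j|(\rho/2)^j$. The linearization is then an isomorphism. The holomorphic implicit function theorem gives a locally unique solution on $|\xi|<\rho/2$. Uniqueness implies the reality statement.

In the right sector, put $y_1=\rho/8$ and continue $\Xi=\zeta^2/2$ by solving

$$
\int_{\Xi(y_1)}^{\Xi}\Big(1+\frac b{2t}\Big)^{1/2}dt=\int_{y_1}^yQ^{1/2}\,dy .
$$

The left integrand is uniformly close to $1$, and so is $Q^{1/2}/q$. The contraction principle gives a holomorphic solution with $\zeta/\zeta_*$ uniformly close to $1$ and with the stated asymptotics. The left sector is treated in the same way.

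For $|y|\ge\rho/8$ in the sectors,

$$
\{\zeta,y\}=\frac{Q''}{2Q}-\frac{5Q'^2}{8Q^2}-\zeta'^2\Big[\frac1{\zeta^2+b}-\frac{5\zeta^2}{2(\zeta^2+b)^2}\Big].
\tag{C2}
$$

The first two terms have finite norm there, and the last is $O(y^{-2})$. Compactness of the curve in Lemma A.1 gives uniformity in $a$. ∎

### C.2 Frequencies near the barrier top

Let $|x-1|\le\delta$, with $\delta$ small and fixed. Apply Lemma C.1 to $Q_0=x^2-w$ to obtain $\zeta_0$. Apply it again, on the smaller domain, to

$$
Q_h=Q_0-h\Theta,\qquad \Theta=U+\tfrac12\{\zeta_0,y\},
$$

to obtain $\zeta_h$ and $b(x,h)$. We take $\theta<\rho/20$ and $h=L^{-2}$.

If $\phi_{\zeta\zeta}+L^2(\zeta^2+b)\phi=0$, then $\Psi=(\zeta_h')^{-1/2}\phi(\zeta_h)$ solves $(H+B)\Psi=k^2\Psi$, where

$$
B=\tfrac12\{\zeta_0,y\}-\tfrac12\{\zeta_h,y\},\qquad \|B\|_{L^1}=O(L^{-2}).
\tag{C3}
$$

Put $\hat\nu=Lb/2$. The outgoing solutions are the parabolic cylinder functions $\phi=D_{i\hat\nu-1/2}(\pm e^{-i\pi/4}\sqrt{2L}\,\zeta)$. We need only two facts at fixed order $\lambda$ [21]. First, $D_\lambda(\xi)\sim\xi^\lambda e^{-\xi^2/4}$ for $|\arg\xi|<3\pi/4$. Second, the Wronskian of $D_\lambda(\xi)$ and $D_\lambda(-\xi)$ is $\sqrt{2\pi}/\Gamma(-\lambda)$.

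Normalizing the solutions to $e^{\pm iky}$ gives the exact formula

$$
J_B=\frac{\mathcal A}{\Gamma(\frac12-i\hat\nu)},\qquad \mathcal A=\sqrt{2\pi}\,(-2iL)^{-i\hat\nu}e^{-iL\Phi},
\tag{C4}
$$

$$
\Phi(x,h)=\sum_\pm\lim_{y\to\pm\infty}\Big[\frac{\zeta_h^2}2+\frac b2\log(\pm\zeta_h)\mp xy\Big].
$$

The derivative of each bracket is $\pm(Q_h^{1/2}-x)+O(y^{-2})$. The limits therefore exist, are independent of the direction within the sectors, and are holomorphic in $(x,h,w,U)$.

Write $b_0(x)=b(x,0)$, $\Phi_0(x)=\Phi(x,0)$ and $b_1=\partial_hb(1,0)$. At $(x,h)=(1,0)$, the double zero of $Q_0$ forces $b=0$ and $\zeta=y+O(y^2)$. Linearizing Eq. (C1) at $y=0$ then gives

$$
b_0'(1)=2,\qquad b_1=-\Theta(0)\big|_{x=1}.
$$

For admissible pairs, define $\nu=Lb_0/2$ and $\tilde\nu=\nu+b_1/(2L)$. Then

$$
\partial_k\hat\nu=\nu'+O(L^{-2}),\qquad \hat\nu-\tilde\nu=O\big((1+|\nu|)L^{-2}\big).
$$

For real $k$ we have $\nu=(k-L)(1+O(\delta))$. At the arguments that occur, this gives $\psi=O(\log L)$ and $\psi'=O((1+|\nu|)^{-1})$.

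By Lemma B.1(a), $J_B/J=1+O(L^{-5/2})$ on a complex disc of fixed radius about $k$. This estimate can therefore be differentiated, and Eq. (C4) yields

$$
i\partial_k\log J=\Phi_0'(x)+\nu'\log(-2iL)-\nu'\psi(\tfrac12-i\tilde\nu)+O(L^{-2}\log L).
\tag{C5}
$$

Every term here is holomorphic in $(w,U)$.

We now evaluate the terms on the black-hole family. For $x<1$, integrating Eq. (C1) between the turning points gives

$$
b_0=-\frac2\pi\int(w-x^2)_+^{1/2}\,dy .
$$

By Eq. (4) and analytic continuation in $x$, the present $\nu$ agrees with Eq. (13).

At $x=1$, Eq. (2) and $\zeta_0\zeta_0'=q$ give

$$
q=y-\frac\varepsilon2y^2-\Big(\frac13+\frac{\varepsilon^2}8\Big)y^3+\cdots,\qquad
\zeta_0=y-\frac\varepsilon6y^2-\Big(\frac1{12}+\frac{13\varepsilon^2}{288}\Big)y^3+\cdots .
$$

Hence $\{\zeta_0,y\}(0)=-\frac12-\frac7{16}\varepsilon^2$. Since $m_s=\frac23a^2\delta_{s0}$ at $y=0$, we find $b_1=-2c_sa^2$. Thus $\tilde\nu$ agrees with Eq. (14).

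Finally, changing variables from $y$ to $\zeta_0$ gives, for either sign of $b_0$,

$$
\int_{\mathbb R}\big[(x^2-w)_+^{1/2}-x\big]dy=\Phi_0+\frac{b_0}2\Big(1+\log\frac4{|b_0|}\Big).
$$

Differentiation gives $\tau_a=\Phi_0'+\nu'\log(2L/|\nu|)$. The real part of the error in Eq. (C5) is therefore $\mathcal D-\tau_a-Z$, which is even in $a$. Lemma A.2 proves Theorem 2 for $|x-1|\le\delta$.

### C.3 Frequencies away from the barrier top

Let $x\in I$ with $|x-1|\ge\delta$. For $w=w_a$, Eq. (B1) and $Q_0(0)=x^2-1$ show that $|Q_0|\ge1/K$ and $\arg Q_0\in[-\theta,\pi]$ on $e^{i\theta}\mathbb R$. Thus $Q_0$ has a continuous square root that tends to $x$ at both ends. After decreasing $\eta$, this remains true for admissible pairs and nearby complex $x$.

Repeat the construction of Sec. C.2 with $\zeta'^2=Q$ and $\phi=e^{\pm iL\zeta}$. The Schwarzian now consists of the first two terms of Eq. (C2). The derivatives of $w$ and $U$ are bounded and integrable on the line, so Eq. (C3) still holds. We obtain

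$$
J_B=e^{-iLS(x,h)},\qquad S(x,h)=\int_{e^{i\theta}\mathbb R}(Q_h^{1/2}-x)\,dy .
$$

Lemma B.1(a) then gives $i\partial_k\log J=\partial_xS(x,0)+O(L^{-2})$.

On the black-hole family, $Q_0$ has no zero on any line with a smaller positive scaling angle. We may thus let $\theta\to0$ in $S(x,0)$, which shows that $\operatorname{Re}\partial_xS(x,0)=\tau_a(x)$. Lemma A.2 gives

$$
\mathcal D(k;a)=\mathcal D(k;0)+C(a,x)+O_*(L^{-2}).
$$

Together with Eq. (16), this completes the proof of Theorem 2. ∎

### C.4 Location of the poles

For $|k-L|\le N+2$, Taylor's formula gives

$$
\hat\nu=k-L+\frac1L\Big[\frac{b_0''(1)}4(k-L)^2+\frac{b_1}2\Big]+O(L^{-2}).
\tag{C6}
$$

By Lemma B.1(b), the function $E=J_W/\mathcal A$ is holomorphic and has no zeros in this disc.

On the circle $|k-L|=N+1$, the factor $1/\Gamma(\frac12-i\hat\nu)$ is bounded away from zero. Since $|J_B|\le K|J_W|$, we get $|E|\ge1/K$ on the circle, and hence inside it. At the centre, Lemma B.1(a) gives $|E(L)|\le K$. Harnack's inequality, applied to the nonnegative harmonic function $\log(K|E|)$, then bounds $|E|$ uniformly on $|k-L|\le N$.

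The last inequality of Lemma B.1(b) now reads

$$
\frac J{\mathcal A}=\frac1{\Gamma(\frac12-i\hat\nu)}+O(L^{-5/2}),\qquad |k-L|\le N .
$$

By Rouché's theorem, $J$ has exactly $N$ zeros in this disc. They are simple and satisfy $\hat\nu(k_n)=-i(n+\frac12)+O(L^{-5/2})$. Equation (C6) gives

$$
k_n=L-i(n+\tfrac12)+\frac1L\Big[\frac{b_0''(1)}4(n+\tfrac12)^2-\frac{b_1}2\Big]+O(L^{-2}).
$$

The error is holomorphic in $(w,U)$ because the zeros are simple. On the black-hole family, $b_1=-2c_sa^2$, and Eqs. (5) and (13) give $b_0''(1)/4=-5a^2/36$. Applying Lemma A.2 to the real and imaginary parts of the error proves Proposition 1. ∎
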